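\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{c_{\mathrm{ES}}}
\newcommand{\cL}{c_{\mathrm{LS}}}
\newcommand{\NE}{N_{\mathrm{ES}}}
\newcommand{\NL}{N_{\mathrm{LS}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}

\begin{document}
\title{On the bimodality of the mean number of level lines\\ of planar Gaussian fields}
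\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The level set at height $\ell$ of a smooth stationary planar Gaussian field has on average $\cL(\ell)$ connected components per unit area. Beliaev, McAuley and Muirhead conjectured that the even function $\cL$ has one or two modes, and asked which fields have two. We answer this question for the Bargmann--Fock field, by proving that $\cL$ has at least two modes. The proof gives the bound $\cL(0)\le 1/(4\pi^2)$ for the Nazarov--Sodin constant of this field, which improves the known bound by a factor $2\sqrt2$. Consequently, a Kostlan random real plane curve of degree $d$ has on average at most $d/(2\pi)+o(d)$ components. For the random plane wave, we prove that $\cL$ has a strict local minimum at the nodal level and is strictly increasing on $[0,0.88]$. This determines its direction of variation at all levels except $0.88<|\ell|<1$, where we do not prove that the maximum is unique. It also shows that the number of level lines has variance of order at least $R^3$ in a domain of size $R$ whenever $0<|\ell|\le0.88$.
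\end{abstract}

\section{Introduction}

\subsection{Motivations}

The number of connected components of the level sets of a Gaussian field appears in several areas. In quantum chaos it models the number of nodal domains of high-energy eigenfunctions (see \citet{Berry} and \citet{BS}). In real algebraic geometry it describes the typical number of ovals of a curve of large degree (see, \emph{e.g.}, \citet{GW}). In cosmology, the closely related number of components of excursion sets is used as a test statistic (see \citet{Pranav}). Unlike the length or the Euler characteristic, these counts are not integrals of local quantities, and no explicit formula is known for their means.

\citet{NS09,NS16} proved that the number of nodal components has an asymptotic density. \citet{BMMa} extended this to all levels $\ell$. They obtained two functions, $\cL(\ell)$ for level sets and $\cE(\ell)$ for excursion sets. On the basis of simulations, $\cE$ is expected to be unimodal, and $\cL$ to be unimodal or bimodal depending on the field (\citet{BMMc}, Remark 2.9). The problem of deciding which fields give a bimodal $\cL$ is posed in \citet{BMMa}, Remark 1.23. The shape of these functions also matters for fluctuations, because the variance lower bounds of \citet{BMMc} apply at levels where the derivative does not vanish.

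There are two standard models, the random plane wave and the Bargmann--Fock field. For the first, \citet{BMMa} showed that $\cL(0)<\cL(1)$, so that $\cL$ has at least two local maxima. They compared a lower bound given by the Euler characteristic with an upper bound of \citet{Swerling}, obtained by counting tangents with a fixed direction. It is also known that $\cL$ and $\cE$ decrease on $[1,\infty)$ and that $\cE$ increases on $(-\infty,0.87)$ (\citet{BMMb}, Proposition 2.20). These results do not give the direction of variation of $\cL$ at any level in $(0,1)$, nor do they say whether $0$ is a local minimum or a local maximum. For the Bargmann--Fock field, $\cL$ decreases on $(1.03,\infty)$ (\citet{BMMb}, Proposition 2.21). Here the same comparison only gives $\cL(0)\le0.0717$ and $\cL(1)\ge0.0385$, and to our knowledge it has remained open whether $\cL$ is unimodal.

We resolve both points. For the random plane wave, $\cL$ has a strict local minimum at $0$ and increases on $[0,0.88]$, while $\cE$ increases up to the level $0.95$ (Theorem~\ref{thm:RPW}). The proof applies the Gaussian isoperimetric inequality to the field seen from a saddle point. It yields variance lower bounds for the number of level lines at all small nonzero levels (Corollary~\ref{cor:var}).

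For the Bargmann--Fock field we prove an upper bound on $\cL$ which improves Swerling's at every level (Theorem~\ref{thm:BF}). At the nodal level it reads $\cL(0)\le1/(4\pi^2)<0.0254$, so $\cL$ is not unimodal (Corollary~\ref{cor:bimodal}). For Kostlan curves of degree $d$, it lowers the asymptotic bound on the mean number of components from $0.451\,d$ to $0.160\,d$ (Corollary~\ref{cor:Kostlan}). The proof uses the heat flow, which acts on the law of this field as a dilation and therefore removes components at a known relative rate.

We do not prove that $\cL$ has \emph{exactly} two local maxima, or that $\cE$ has exactly one, for either field. Remark~\ref{rem:open} describes what is missing.

\medskip
Section~\ref{sec:def} fixes the notation and recalls the published results that we use. The random plane wave is treated in Section~\ref{sec:RPW} and the Bargmann--Fock field in Section~\ref{sec:BF}. Sections~\ref{sec:aux2} and~\ref{sec:aux3} prove the auxiliary lemmas.

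\subsection{Component densities, saddle points and the Kac--Rice formula}\label{sec:def}

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\Psi=1-\Phi$. The open disc of radius $R$ centred at the origin is $B_R$, and $J_m$ is the Bessel function of the first kind of order $m$. Statement numbers in the papers of Beliaev, McAuley and Muirhead refer to the arXiv versions.

\paragraph{The two fields.}
Throughout, $f$ is a centred stationary Gaussian field on $\R^2$ with covariance
\[
\E[f(0)f(x)]=J_0(|x|)\quad\text{(random plane wave)}\qquad\text{or}\qquad \E[f(0)f(x)]=e^{-|x|^2/2}\quad\text{(Bargmann--Fock)}.
\]
Both fields are smooth and isotropic, and the random plane wave satisfies $\Delta f=-f$. The second spectral moment $\lambda:=\Var(\partial_1f(0))$ equals $1/2$ in the first case and $1$ in the second.

\begin{Definition}[Component densities]
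For a bounded open set $D$, let $\NE(D,\ell)$ and $\NL(D,\ell)$ be the numbers of connected components of $\{f\ge\ell\}$ and of $\{f=\ell\}$ that are contained in $D$. The densities $\cE(\ell)$ and $\cL(\ell)$ are defined by the following expansions as $R\to\infty$ (\citet{BMMa}, Theorems 1.2 and 1.3):
\begin{equation}\label{eq:dens}
\E[\NE(B_R,\ell)]=\cE(\ell)\,\pi R^2+O(R),\qquad \E[\NL(B_R,\ell)]=\cL(\ell)\,\pi R^2+O(R).
\end{equation}
\end{Definition}

\paragraph{Two kinds of saddles.}
By a saddle of a $C^2$ function $F:\R^2\to\R$ we mean a critical point at which $\det\nabla^2F<0$.

\begin{Definition}\label{def:saddle}
A saddle $x$ of $F$ is \emph{upper connected} if it lies in the closure of only one component of $\{F>F(x)\}$. It is \emph{lower connected} if it is upper connected for $-F$.

Let $V$ be an open set with $x\notin\overline V$, and let $e$ be a unit eigenvector for the positive eigenvalue of $\nabla^2F(x)$. We say that $x$ is \emph{joined relative to $V$} if, for all small $\eps>0$, the points $x+\eps e$ and $x-\eps e$ lie in the same component of $\{F>F(x)\}\cup V$.
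\end{Definition}

For $V=\emptyset$, being joined is the same as being upper connected (see Lemma~\ref{lem:saddle}). The next statement collects what we need from \citet{BMMa}.

\begin{Proposition}[\citet{BMMa}, Theorem 1.9 and Corollaries 1.6 and 1.12]\label{prop:BMM}
For both fields, $\cE$ and $\cL$ are absolutely continuous, $\cL$ is even, and for all $\ell\in\R$,
\begin{equation}\label{eq:Euler}
\cE(\ell)=\frac{\lambda}{2\pi}\,\ell\phi(\ell)+\cE(-\ell),\qquad
\cL(\ell)=\frac{\lambda}{2\pi}\,\ell\phi(\ell)+2\cE(-\ell).
\end{equation}
Moreover, let $n_{s^+}(\ell)$ and $n_{m^-}(\ell)$ be the mean numbers per unit area of upper connected saddles and of local minima with value greater than $\ell$. Then
\begin{equation}\label{eq:holes}
\cE(-\ell)=n_{s^+}(\ell)-n_{m^-}(\ell).
\end{equation}
\end{Proposition}

By~\eqref{eq:Euler}, everything is determined by $\cE$ at nonpositive levels. We bound the derivative of this function in Section~\ref{sec:RPW}, and the function itself in Section~\ref{sec:BF}.

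\paragraph{The Kac--Rice formula with weights.}
Let $X$ be a smooth Gaussian field. Let $Y$ be a field on an open subset of $\R^k$, with values in $\R^k$, whose coordinates are derivatives of $X$. Suppose that $Y(z)$ has a density $p_{Y(z)}$ for every $z$, and fix $y\in\R^k$. Almost surely, $\det DY\ne0$ at all solutions of $Y=y$. For a bounded Borel set $K$ with closure in the domain and a nonnegative measurable weight $G$,
\begin{equation}\label{eq:KR}
\E\Big[\sum_{z\in K,\;Y(z)=y}G(z,X)\Big]=\int_K p_{Y(z)}(y)\,\E\big[\,|\det DY(z)|\,G(z,X)\ \big|\ Y(z)=y\big]\dd z.
\end{equation}
See Theorems 6.2 and 6.4 and Proposition 6.5 in \citet{AW}, where $G$ is bounded and continuous. Both sides of~\eqref{eq:KR} integrate $G$ against finite Borel measures, so the formula extends to measurable weights, and to bounded weights of either sign.

\section{Monotonicity for the random plane wave}\label{sec:RPW}

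\paragraph{The field seen from a critical point.}
In this section $f$ is the random plane wave. In polar coordinates it has the classical expansion
\[
f(r,\theta)=a_0J_0(r)+\sqrt2\sum_{m\ge1}J_m(r)\,(a_m\cos m\theta+b_m\sin m\theta),
\]
with independent standard normal coefficients. Thus $f(0)=a_0$ and $\nabla f(0)=(a_1,b_1)/\sqrt2$. Put $s:=\sqrt{(a_2^2+b_2^2)/2}$, so that $s^2$ is exponential with mean $1$. Let $g$ be the sum of the terms with $m\ge3$. The field $g$ is independent of the other coefficients, and its law is invariant under rotations about the origin. It belongs to the space
\[
\mathcal X:=\{h\in C^2(\R^2):\ h(0)=0,\ \nabla h(0)=0,\ \nabla^2h(0)=0\}.
\]
Given $f(0)=\ell$, $\nabla f(0)=0$ and $(a_2,b_2)$, the field $f$ is therefore distributed, up to a rotation, as $P_{\ell,s}+g$, where
\begin{equation}\label{eq:cond}
P_{\ell,s}(r,\theta):=\ell J_0(r)+2sJ_2(r)\cos2\theta,\qquad
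\nabla^2P_{\ell,s}(0)=\frac12\begin{pmatrix}s-\ell&0\\0&-s-\ell\end{pmatrix}.
\end{equation}
The origin is a saddle exactly when $|\ell|<s$.

\paragraph{An estimate for saddle points.}
At the nodal level, a saddle is as likely to be upper connected as lower connected. The next result shows that this balance is broken at a definite rate as the level rises, uniformly in the Hessian.

\begin{Proposition}\label{prop:iso}
For all real numbers $0\le\ell<s$,
\[
\PP\big(0\text{ is an upper connected saddle of }P_{\ell,s}+g\big)\le\Psi(4\ell/5).
\]
\end{Proposition}

\begin{proof}
Fix $s$. For $0\le \ell<s$, let $U_\ell$ be the set of $\gamma\in\mathcal X$ such that $0$ is upper connected for $P_{\ell,s}+\gamma$. It is open by Lemma~\ref{lem:saddle}.

We start with the level $0$. Let $\rho$ be the rotation by $\pi/2$. The map $\gamma\mapsto-\gamma\circ\rho$ preserves the law of $g$, and $-P_{0,s}\circ\rho=P_{0,s}$. Hence the origin is upper connected for $P_{0,s}+g$ with the same probability as it is lower connected. These two events are disjoint by Lemma~\ref{lem:saddle}~\emph{iii)}. Therefore
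\begin{equation}\label{eq:half}
\PP(g\in U_0)\le\tfrac12.
\end{equation}

Let $\mathcal K\subset\mathcal X$ be the closed unit ball of the Cameron--Martin space of $g$. Every element of $\mathcal K$ is bounded in absolute value by $\sqrt{\Var g}$ at each point. So Lemma~\ref{lem:Bessel} gives, for $h\in\frac{4\ell}5\mathcal K$,
\[
|h(x)|\le\frac{4\ell}{5}\sqrt{\Var g(x)}\le\ell\big(1-J_0(|x|)\big),\qquad x\in\R^2.
\]
For such $h$ and any $\gamma\in U_\ell$, it follows that on the whole plane
\[
P_{0,s}+\gamma+h\ \ge\ P_{0,s}+\gamma-\ell(1-J_0)\ =\ P_{\ell,s}+\gamma-\ell .
\]
The functions on the left and on the right vanish at the origin. By~\eqref{eq:cond}, both have a saddle there, with the same positive eigendirection. Lemma~\ref{lem:saddle}~\emph{i)} and \emph{ii)} then give $\gamma+h\in U_0$. Thus
\[
U_\ell+\tfrac{4\ell}{5}\mathcal K\subset U_0 .
\]
The Gaussian isoperimetric inequality (\citet{Borell}, \citet{ST}) states that if $A$ and $B$ are Borel sets with $A+\eps\mathcal K\subset B$, then $\PP(g\in B)\ge\Phi\big(\Phi^{-1}(\PP(g\in A))+\eps\big)$. Together with~\eqref{eq:half}, it gives $\Phi^{-1}(\PP(g\in U_\ell))\le-4\ell/5$.
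\end{proof}

\begin{Remark}
The conditioned field is stochastically monotone in $\ell$, as shown by \citet{BMMb}, and this accounts for the bound $1/2$ in place of $\Psi(4\ell/5)$. That bound is not enough for level sets: it would turn the bracket in~\eqref{eq:LS} below into $1-\ell^2-e^{-\ell^2}$, which is negative for all $\ell>0$. Concentration of the level at which a connection appears has been used before in Gaussian percolation, for crossing events; see \citet{MRV}.
\end{Remark}

\paragraph{Direction of variation of the densities.}

\begin{Theorem}\label{thm:RPW}
Let $f$ be the random plane wave. For almost every $\ell>0$,
\begin{align}
\cL'(\ell)&\ge\frac{\phi(\ell)}{4\pi}\Big(1-\ell^2-2e^{-\ell^2}\Psi(4\ell/5)\Big),\label{eq:LS}\\
\cE'(\ell)&\ge\frac{\phi(\ell)}{4\pi}\Big(1-\ell^2-e^{-\ell^2}\Psi(4\ell/5)\Big).\label{eq:ES}
\end{align}
The right-hand sides are positive on $(0,0.88]$ and on $[0,0.95]$ respectively. Consequently:
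\begin{itemize}
\item[i)] $\cL$ is strictly increasing on $[0,0.88]$ and has a strict local minimum at $0$, with
\[
\liminf_{\ell\to0}\frac{\cL(\ell)-\cL(0)}{\ell^2}\ge\frac1{10\pi^2}.
\]
All other local extrema of $\cL$ satisfy $0.88<|\ell|\le1$.
\item[ii)] $\cE$ is strictly increasing on $[0,0.95]$, and it attains its maximum only in $(0.95,1]$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $q(\ell,s)$ be the probability in Proposition~\ref{prop:iso}, set to $0$ when $s\le\ell$. Define
\[
u(\ell):=\E\big[(s^2-\ell^2)_+\,q(\ell,s)\big],\qquad\ell\ge0,
\]
where the expectation is over $s$. Since $s^2$ is exponential with mean $1$, we have $\E[(s^2-\ell^2)_+]=e^{-\ell^2}$. Proposition~\ref{prop:iso} then gives
\begin{equation}\label{eq:u}
0\le u(\ell)\le e^{-\ell^2}\Psi(4\ell/5).
\end{equation}

We apply~\eqref{eq:KR} to $Y=\nabla f$, whose density at $0$ is $1/\pi$. The weight is the indicator that the critical point is an upper connected saddle with value greater than $\ell$. By~\eqref{eq:cond}, the Hessian at a saddle with value $v$ has absolute determinant $(s^2-v^2)/4$. Furthermore, $f$ has no local minimum with positive value, because $\Delta f=-f$. Hence~\eqref{eq:holes} becomes
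\begin{equation}\label{eq:holesRPW}
\cE(-\ell)=\frac1{4\pi}\int_\ell^\infty\phi(v)\,u(v)\dd v,\qquad \ell\ge0 .
\end{equation}
Differentiating~\eqref{eq:Euler} with $\lambda=1/2$, we get for almost every $\ell>0$
\begin{equation}\label{eq:der}
\cE'(\ell)=\frac{\phi(\ell)}{4\pi}\big(1-\ell^2-u(\ell)\big),\qquad
\cL'(\ell)=\frac{\phi(\ell)}{4\pi}\big(1-\ell^2-2u(\ell)\big).
\end{equation}
Now~\eqref{eq:LS} and~\eqref{eq:ES} follow from~\eqref{eq:u}.

To find the signs of the lower bounds, consider for $j=1,2$
\[
G_j(\ell):=e^{\ell^2}(1-\ell^2)-j\,\Psi(4\ell/5),\qquad
G_j'(\ell)=-2\ell^3e^{\ell^2}+\tfrac{4j}5\,\phi(4\ell/5).
\]
The derivative decreases on $[0,\infty)$, so $G_j$ is concave there. We have $G_2(0)=0$ and $G_1(0)=1/2$. From $\Psi(0.7)<0.242$ and $\Psi(0.76)<0.224$ we get
\[
G_2(0.88)>0.489-0.484>0,\qquad G_1(0.95)>0.240-0.224>0 .
\]
By concavity, $G_2>0$ on $(0,0.88]$ and $G_1>0$ on $[0,0.95]$. By continuity, both remain positive slightly to the right of these intervals. Since the densities are absolutely continuous, they are strictly increasing on the corresponding intervals.

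As $\ell\downarrow0$, the right-hand side of~\eqref{eq:LS} is equivalent to $\frac{\phi(0)}{4\pi}\cdot\frac85\phi(0)\,\ell=\ell/(5\pi^2)$. Integrating, and using that $\cL$ is even, gives the bound on the lower limit. Finally, \eqref{eq:der} and $u\ge0$ show that both densities are strictly decreasing on $[1,\infty)$, and~\eqref{eq:holesRPW} shows that $\cE$ is nondecreasing on $(-\infty,0]$. This locates the extrema as claimed.
\end{proof}

\paragraph{Application to fluctuations.}
For level sets, the following lower bound was known when $|\ell|\ge1$. For excursion sets it was known at nonzero levels outside $[0.87,1)$ (\citet{BMMc}, Corollary 2.17).

\begin{Corollary}\label{cor:var}
Let $f$ be the random plane wave and let $D$ be an open rectangle centred at the origin. If $0<|\ell|\le0.88$, then
\[
\liminf_{R\to\infty}R^{-3}\Var\big(\NL(RD,\ell)\big)>0 .
\]
The same holds for $\NE(RD,\ell)$ if $0<\ell\le0.95$.
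\end{Corollary}

\begin{proof}
Theorem 2.15 of \citet{BMMc} gives this conclusion at every $\ell\ne0$ where the corresponding density has a positive lower Dini derivative or a negative upper Dini derivative. Let $\ell$ be one of the positive levels in the statement. By Theorem~\ref{thm:RPW}, the derivative of the density is bounded below by a positive constant almost everywhere near $\ell$. By absolute continuity, all Dini derivatives at $\ell$ are positive. Negative levels follow because $\cL$ is even.
\end{proof}

\section{Two modes for the Bargmann--Fock field}\label{sec:BF}

In this section $f$ is the Bargmann--Fock field. We first describe its evolution under the heat equation, and then count the components that are lost along the way.

\subsection{The heat flow acts as a dilation}

The field has the expansion $f(z)=e^{-|z|^2/2}\sum_{i,j\ge0}a_{ij}z_1^iz_2^j/\sqrt{i!\,j!}$, with independent standard normal coefficients. Set
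\[
\tau:=\frac{a_{20}+a_{02}}{\sqrt2},\qquad
S:=\begin{pmatrix}\frac{a_{20}-a_{02}}{\sqrt2}&a_{11}\\ a_{11}&\frac{a_{02}-a_{20}}{\sqrt2}\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:BF}
f(z)=e^{-|z|^2/2}\Big(a_{00}+a_{10}z_1+a_{01}z_2+\frac{\tau}{2}|z|^2+\frac12\langle Sz,z\rangle\Big)+g(z),
\end{equation}
where $g\in\mathcal X$ now denotes the sum of the terms of degree at least $3$. The variables $a_{00}$, $a_{10}$, $a_{01}$, $\tau$, $S$, $g$ are independent, and $\tau$ is standard normal. In this section $\pm s$ denote the eigenvalues of $S$, with $s\ge0$, so that $s^2$ is exponential with mean $2$. We have
\begin{equation}\label{eq:Hess}
\nabla^2f(0)=(\tau-f(0))I+S,\qquad \tau=f(0)+\tfrac12\Delta f(0).
\end{equation}

Let $W$ be a white noise on $\R^2$, and define
\[
X_t(x):=\sqrt{\frac{2}{\pi t}}\int_{\R^2}e^{-|x-y|^2/t}\,W(\mathrm dy),\qquad t>0 .
\]
This Gaussian field is smooth in $(x,t)$, and $X_t$ has covariance $e^{-|x|^2/(2t)}$. Differentiating the kernel gives $\partial_tX=\frac14\Delta X+\frac1{2t}X$. Thus, for each fixed $(x,t)$,
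\begin{equation}\label{eq:local}
f^{x,t}(z):=X_t(x+\sqrt t\,z)\ \text{ is a Bargmann--Fock field, and }\ \partial_tX_t(x)=\frac{\tau}{2t},
\end{equation}
where $\tau$ is the coefficient of $f^{x,t}$ in~\eqref{eq:BF}.

The variable $\tau$ therefore plays two roles. By~\eqref{eq:local} it gives the speed at which the value of the field moves. By~\eqref{eq:BF} it is the coefficient of a function that is nonnegative on the whole plane. The proof below rests on this coincidence.

\begin{Remark}
The field $X$ is the Gaussian scale-space field of \citet{SW}. The self-similar evolution of its zero set is the coarsening model of \citet{OJK}. Formulas which express the change of a topological quantity along a family of Gaussian fields through pivotal critical points were developed by \citet{BMR}.
\end{Remark}

\subsection{An upper bound at every level}

For $\ell\ge0$, define
\begin{equation}\label{eq:b}
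b(\ell):=\int_0^\infty y\,\big(1-e^{-y^2/2}\big)\,\phi(y+\ell)\dd y
=\psi(\ell)-\tfrac12e^{-\ell^2/4}\,\psi\big(\ell/\sqrt2\big),
\end{equation}
where $\psi(\ell):=\phi(\ell)-\ell\Psi(\ell)$. In particular, $b(0)=\phi(0)/2$.

\begin{Theorem}\label{thm:BF}
Let $f$ be the Bargmann--Fock field. For every $\ell\ge0$,
\begin{equation}\label{eq:main}
\cE(-\ell)\le\frac{\phi(\ell)\,b(\ell)}{2\pi}.
\end{equation}
Consequently,
\begin{equation}\label{eq:twosided}
\frac{\phi(\ell)}{2\pi}\,\ell\ \le\ \cL(\ell)\ \le\ \frac{\phi(\ell)}{2\pi}\big(\ell+2b(\ell)\big),
\qquad\text{and in particular}\qquad \cL(0)\le\frac1{4\pi^2}.
\end{equation}
\end{Theorem}

\begin{proof}
Inequalities~\eqref{eq:twosided} follow from~\eqref{eq:main} and~\eqref{eq:Euler} with $\lambda=1$. To prove~\eqref{eq:main}, fix $R\ge1$ and put $V:=\R^2\setminus\overline{B_R}$. Let $M(t)$ be the number of bounded components of the open set $\{X_t>-\ell\}\cup V$.

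For fixed $t$, the level $-\ell$ is almost surely a regular value of $X_t$ and of its restriction to $\partial B_R$. In that case $M(t)$ is the number of components of $\{X_t\ge-\ell\}$ contained in $B_R$. By~\eqref{eq:dens} and scaling, $\E[M(t)]=\cE(-\ell)\pi R^2/t+O(R)$. Hence
\begin{equation}\label{eq:loss}
\E[M(1)-M(2)]=\tfrac12\,\cE(-\ell)\,\pi R^2+O(R).
\end{equation}

We now compute the same quantity by adding up the jumps of $M$. Let $Z$ be the set of $(x,t)\in B_R\times(1,2)$ at which $Y(x,t):=(X_t(x),\nabla X_t(x))$ equals $(-\ell,0)$. At such a point, define two indicators:
\begin{itemize}
\item $\mu(x,t)=1$ if $\nabla^2X_t(x)$ is negative definite, and $\mu(x,t)=0$ otherwise;
\item $\chi(x,t)=1$ if $x$ is a saddle of $X_t$ which is \emph{not} joined relative to $V$, and $\chi(x,t)=0$ otherwise.
\end{itemize}
By Lemma~\ref{lem:jumps},
\[
\E[M(1)-M(2)]=\E\Big[\sum_{(x,t)\in Z}\operatorname{sign}\big(\partial_tX_t(x)\big)\,\big(\chi(x,t)-\mu(x,t)\big)\Big]+O(R).
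\]
We evaluate the sum with~\eqref{eq:KR}. The density of $Y(x,t)$ at $(-\ell,0)$ is $t\phi(\ell)/(2\pi)$. Conditioning on $Y(x,t)=(-\ell,0)$ sets $a_{00}=-\ell$ and $a_{10}=a_{01}=0$ in the expansion~\eqref{eq:BF} of $f^{x,t}$, and leaves the law of $(\tau,S,g)$ unchanged. By~\eqref{eq:Hess}, the eigenvalues of $\nabla^2f^{x,t}(0)$ are then $\tau+\ell\pm s$. By~\eqref{eq:local},
\[
|\det DY(x,t)|=|\partial_tX_t(x)|\,|\det\nabla^2X_t(x)|=\frac{|\tau|\,\big|(\tau+\ell)^2-s^2\big|}{2t^3}.
\]
It follows that
\begin{equation}\label{eq:rates}
\E[M(1)-M(2)]=\frac{\phi(\ell)}{4\pi}\int_1^2\int_{B_R}\big(A_{\max}+A_{\mathrm{sad}}(x,t)\big)\dd x\,\frac{\mathrm dt}{t^2}+O(R),
\end{equation}
where
\[
A_{\max}:=\E\big[-\tau\,\big((\tau+\ell)^2-s^2\big)\,\mathbf 1_{\{\tau+\ell<-s\}}\big],\qquad
A_{\mathrm{sad}}(x,t):=\E\big[\tau\,\big(s^2-(\tau+\ell)^2\big)_+\,\chi(x,t)\big].
\]

\emph{Contribution of the maxima.} For $y\ge0$, put $w(y):=\E[(y^2-s^2)_+]=y^2-2+2e^{-y^2/2}$. Substitute $y=-\tau-\ell$ and integrate by parts, using $w(0)=0$. This gives
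\begin{equation}\label{eq:Amax}
A_{\max}=\int_0^\infty w(y)\,(y+\ell)\,\phi(y+\ell)\dd y=\int_0^\infty w'(y)\,\phi(y+\ell)\dd y=2b(\ell).
\end{equation}

\emph{Contribution of the saddles.} We claim that $A_{\mathrm{sad}}(x,t)\le0$. Fix $x$, $t$, $S$ and $g$, and regard the conditioned field as a function of $\tau$ alone. Denote it by $f_\tau$, denote by $\chi_\tau$ the corresponding value of $\chi(x,t)$, and put $d_\tau:=(s^2-(\tau+\ell)^2)_+$.

Let $\tau>0$ be such that $d_\tau>0$. Since $\ell\ge0$, we have $|\ell-\tau|\le\ell+\tau$, and so $d_{-\tau}\ge d_\tau>0$. Thus both $f_\tau$ and $f_{-\tau}$ have a saddle at the origin with value $-\ell$. Their Hessians differ by a multiple of the identity, so they have the same positive eigendirection. By~\eqref{eq:BF},
\[
f_\tau(z)-f_{-\tau}(z)=\tau|z|^2e^{-|z|^2/2}\ge0,\qquad z\in\R^2 .
\]
Lemma~\ref{lem:saddle}~\emph{ii)}, applied with the open set $(V-x)/\sqrt t$, gives $\chi_\tau\le\chi_{-\tau}$. Hence $d_\tau\chi_\tau\le d_{-\tau}\chi_{-\tau}$. This inequality also holds when $d_\tau=0$. Therefore
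\[
\int_\R\tau\,d_\tau\,\chi_\tau\,\phi(\tau)\dd\tau=\int_0^\infty\tau\,\big(d_\tau\chi_\tau-d_{-\tau}\chi_{-\tau}\big)\,\phi(\tau)\dd\tau\le0 .
\]
Since $\tau$ is independent of $(S,g)$, averaging over $(S,g)$ proves the claim.

Insert the claim and~\eqref{eq:Amax} into~\eqref{eq:rates}, use $\int_1^2t^{-2}\dd t=1/2$, and compare with~\eqref{eq:loss}:
\[
\tfrac12\,\cE(-\ell)\,\pi R^2\le\tfrac12\cdot\frac{\phi(\ell)}{4\pi}\cdot2b(\ell)\cdot\pi R^2+O(R).
\]
Dividing by $R^2$ and letting $R\to\infty$ gives~\eqref{eq:main}.
\end{proof}

\begin{Remark}
The lower bound in~\eqref{eq:twosided} is the known one. The bound of \citet{Swerling} (see Proposition 1.15 in \citet{BMMa}) has the same form as our upper bound, with $b(\ell)$ replaced by the larger quantity $\sqrt2\,\psi(\ell/\sqrt2)$. At $\ell=0$ the improvement is by a factor $2\sqrt2$. At $\ell=1$ the relative gap between the upper and lower bounds falls from $40\%$ to less than $6\%$.
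\end{Remark}

\subsection{Location of the modes and random real curves}

\begin{Corollary}\label{cor:bimodal}
For the Bargmann--Fock field, $\cL(\ell)<\cL(1)$ whenever $|\ell|\le1/2$. In particular, $\cL$ is not unimodal. It attains its maximum at two or more levels, and all of them satisfy $1/2<|\ell|\le1.03$.
\end{Corollary}

\begin{proof}
The function $h(y)=y(1-e^{-y^2/2})$ is increasing on $[0,\infty)$ and vanishes at $0$. Differentiating~\eqref{eq:b} twice and integrating by parts gives
\[
b''(\ell)=\int_0^\infty h'(y)\,(y+\ell)\,\phi(y+\ell)\dd y\ge0,\qquad\ell\ge0 .
\]
Formula~\eqref{eq:b} also gives $b(0)<0.2$ and $b(1/2)<0.082$. By convexity, $\ell+2b(\ell)\le0.4+0.53\,\ell$ on $[0,1/2]$. The function $(0.4+0.53\,\ell)e^{-\ell^2/2}$ is increasing on this interval. So, by~\eqref{eq:twosided}, for $0\le\ell\le1/2$,
\[
(2\pi)^{3/2}\cL(\ell)\le0.665\,e^{-1/8}<0.59<e^{-1/2}\le(2\pi)^{3/2}\cL(1).
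\]
The function $\cL$ is continuous and even, and it tends to $0$ at infinity by~\eqref{eq:twosided}. Its maximum is therefore attained on a nonempty symmetric set which avoids $[-1/2,1/2]$. Finally, $\cL$ is strictly decreasing on $(1.03,\infty)$ by Proposition 2.21 in \citet{BMMb}.
\end{proof}

The Kostlan polynomial of degree $d$ is
\[
Q_d(x):=\sum_{i+j+k=d}a_{ijk}\sqrt{\frac{d!}{i!\,j!\,k!}}\;x_0^ix_1^jx_2^k,
\]
with independent standard normal coefficients. Let $b_0(Q_d)$ be the number of connected components of the curve $\{Q_d=0\}$ in the real projective plane.

\begin{Corollary}\label{cor:Kostlan}
It holds that $\displaystyle\lim_{d\to\infty}\frac{\E[b_0(Q_d)]}{d}\le\frac1{2\pi}$.
\end{Corollary}

\begin{proof}
On the unit sphere, $Q_d$ has covariance $\langle x,y\rangle^d$, and its local limit at scale $d^{-1/2}$ is the Bargmann--Fock field. \citet{NS16} prove that the number of components of its zero set on the sphere, divided by $d$, converges in $L^1$ to $4\pi\cL(0)$. Every component of a smooth real projective plane curve, with at most one exception, lifts to two components on the sphere. Hence $\E[b_0(Q_d)]/d\to2\pi\cL(0)$, and Theorem~\ref{thm:BF} applies.
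\end{proof}

Counting tangents, as in \citet{Swerling} and \citet{GW}, gives the constant $\sqrt2/\pi$ in place of $1/(2\pi)$.

\begin{Remark}[What remains open]\label{rem:open}
For the random plane wave, the conjectured shapes of $\cL$ and $\cE$ are now established except on $0.88<|\ell|<1$ and $0.95<\ell<1$ respectively. By~\eqref{eq:der}, uniqueness of the maxima would follow from a suitable upper bound on $|u'|$ in these intervals. Isoperimetry only bounds the rate of decrease of the connection probability from below, so it does not provide this. For the Bargmann--Fock field, Corollary~\ref{cor:bimodal} rules out a single mode, but we have not excluded further local extrema in $[-1.03,1.03]$.
\end{Remark}

\section{Auxiliary results and proofs for Section~\ref{sec:RPW}}\label{sec:aux2}

\subsection{A comparison lemma for saddles}

The following deterministic lemma is also used in Section~\ref{sec:BF}.

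\begin{Lemma}\label{lem:saddle}
Let $F\in C^2(\R^2)$ have a saddle at $0$, and let $V$ be an open set with $0\notin\overline V$.
\begin{itemize}
\item[i)] The saddle is upper connected if and only if it is joined relative to $\emptyset$.
\item[ii)] Let $G\in C^2(\R^2)$ satisfy $G\ge F$ and $G(0)=F(0)$, and suppose that $G$ has a saddle at $0$ with the same positive eigendirection as $F$. If $0$ is joined relative to $V$ for $F$, then it is also joined relative to $V$ for $G$.
\item[iii)] The saddle cannot be both upper connected and lower connected.
\item[iv)] Among functions with a saddle at $0$, being joined relative to $V$ is an open condition for $C^2$ convergence on compact sets.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $F(0)=0$ and that $\nabla^2F(0)=\operatorname{diag}(2\alpha,-2\beta)$ with $\alpha,\beta>0$. As $r\to0$, the function $\theta\mapsto r^{-2}F(r\cos\theta,r\sin\theta)$ converges in $C^1$ to $\alpha\cos^2\theta-\beta\sin^2\theta$, which has four simple zeros. So there is $r_0>0$ with the following property: for $0<r\le r_0$, the set $\{F>0\}$ meets the circle of radius $r$ in exactly two arcs, one containing $(r,0)$ and the other containing $(-r,0)$. Hence $\{F>0\}\cap B_{r_0}$ is the union of two connected sectors, each containing one half of the punctured horizontal diameter. This proves \emph{i)}.

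Item \emph{ii)} follows from the inclusion $\{F>0\}\cup V\subset\{G>0\}\cup V$.

For \emph{iii)}, suppose that the saddle is both upper and lower connected, and take a small $\eps>0$. Join $(\eps,0)$ to $(-\eps,0)$ by a polygonal path in $\{F>0\}$, and close it with the horizontal segment. Join $(0,\eps)$ to $(0,-\eps)$ by a polygonal path in $\{F<0\}$, and close it with the vertical segment. The two closed curves meet only at the origin, where they cross once and transversally. This is impossible, because two closed curves in the plane have even intersection number.

For \emph{iv)}, choose $\eps$ so small that $\partial_1^2F>0$ on $\overline{B_\eps}$, and a path from $(\eps,0)$ to $(-\eps,0)$ in $\{F>0\}\cup V$. Let $\widetilde F$ be close to $F$, with a saddle at $0$ and positive eigenvector $\tilde e$ close to $(1,0)$. By compactness, the path and small discs around its endpoints lie in $\{\widetilde F>\widetilde F(0)\}\cup V$. These discs contain $\pm\eps\tilde e$. Moreover $\widetilde F(r\tilde e)>\widetilde F(0)$ for $0<|r|\le\eps$, by strict convexity along this segment. So $0$ is joined for $\widetilde F$.
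\end{proof}

\subsection{An inequality for Bessel functions}

\begin{Lemma}\label{lem:Bessel}
Let $g$ be the field of Section~\ref{sec:RPW}. For every $x\in\R^2$, with $r=|x|$,
\[
\Var g(x)=2\sum_{m\ge3}J_m(r)^2\le\frac{25}{16}\big(1-J_0(r)\big)^2 .
\]
\end{Lemma}

\begin{proof}
We use the following standard facts (see \citet{Watson}):
\[
J_0^2+2\sum_{m\ge1}J_m^2=1,\qquad J_0(r)=\frac2rJ_1(r)-J_2(r),\qquad |J_m(r)|\le\frac{(r/2)^m}{m!},\qquad |J_0'|\le1 .
\]
We also use that $J_0$ is negative between its first two positive zeros, $2.404\ldots$ and $5.520\ldots$. Write $v:=2\sum_{m\ge3}J_m(r)^2$ and $j:=J_0(r)$. There are three cases.

Suppose first that $r^2\le6$, and put $p:=r^2/4\le3/2$. Then
\[
v\le2\sum_{m\ge3}\frac{p^m}{(m!)^2}\le\frac{p^3}{18}\cdot\frac1{1-p/16}\le\frac{p^3}{16}.
\]
The alternating series for $J_0$ gives $1-j\ge p-p^2/4\ge5p/8$. Hence $v\le\frac{6}{25}(1-j)^2$.

Suppose next that $6\le r^2\le32$. Then $2.41<r<5.66$, and the facts above give $j\le0.14<9/41$. Therefore $1+j\le\frac{25}{16}(1-j)$, and $v\le1-j^2\le\frac{25}{16}(1-j)^2$.

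Suppose finally that $r^2\ge32$. The recurrence and the Cauchy--Schwarz inequality give
\[
j^2\le\Big(1+\frac4{r^2}\Big)\big(J_1^2+J_2^2\big)\le\frac98\big(J_1^2+J_2^2\big).
\]
Therefore
\[
v=1-j^2-2\big(J_1^2+J_2^2\big)\le1-\frac{25}9j^2=\frac{25}{16}(1-j)^2-\Big(\frac{25}{12}j-\frac34\Big)^2 .\qedhere
\]
\end{proof}

\section{Auxiliary results and proofs for Section~\ref{sec:BF}}\label{sec:aux3}

It remains to justify the count of jumps. We keep the notation $M$, $Y$, $Z$, $\mu$ and $\chi$ from the proof of Theorem~\ref{thm:BF}. The weight $\chi$ is measurable, because the proof of Lemma~\ref{lem:saddle}~\emph{iv)} also allows small displacements of the saddle.

\begin{Lemma}\label{lem:jumps}
Almost surely $Z$ is finite, and
\[
\Big|M(1)-M(2)-\sum_{(x,t)\in Z}\operatorname{sign}\big(\partial_tX_t(x)\big)\big(\chi(x,t)-\mu(x,t)\big)\Big|\le T_R,
\]
where $T_R$ is a random variable with $\E[T_R]=O(R)$.
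\end{Lemma}

\begin{proof}
Let $\partial_\sigma$ be the derivative with respect to arc length on $\partial B_R$. Let $Z_\partial$ be the set of $(x,t)\in\partial B_R\times[1,2]$ at which $(X_t,\partial_\sigma X_t)=(-\ell,0)$, and let $T_R$ be its cardinality. The density of this Gaussian vector and the conditional expectation of its absolute Jacobian are bounded uniformly in $x$, $t$ and $R\ge1$. So~\eqref{eq:KR} gives $\E[T_R]=O(R)$. In the same way, $Z$ has finite mean cardinality. Almost surely, the points of $Z$ and $Z_\partial$ are nondegenerate solutions of their defining equations. At a point of $Z$, this means that $\partial_tX\ne0$ and $\det\nabla^2X\ne0$.

The spectral measure of $X_t$ has full support, so the values and gradients of $X_t$ at two distinct points form a nondegenerate Gaussian vector. By Bulinskaya's lemma (\citet{AW}, Proposition 6.11), a smooth nondegenerate Gaussian system with more equations than unknowns almost surely has no solution. Hence, almost surely:
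\begin{itemize}
\item the equation $Y=(-\ell,0)$ has no solution on the boundary of $\overline{B_R}\times[1,2]$;
\item $Z_\partial$ has no point with $t=1$ or $t=2$;
\item distinct points of $Z\cup Z_\partial$ have distinct times.
\end{itemize}
For the last item, two interior points give six equations in five unknowns, one point of each kind gives five in four, and two boundary points give four in three.

Consider a time interval that contains no time of a point of $Z\cup Z_\partial$. On it, $-\ell$ is a regular value of $X_t$ on $\overline{B_R}$ and on $\partial B_R$. The set $\{X_t>-\ell\}\cap\overline{B_R}$ then moves by an isotopy of the closed disc, and $M$ is constant. At a point of $Z_\partial$, one smooth arc of the level set passes through a simple tangency with the circle. At most one component is attached to $V$ or detached from it, so $M$ changes by at most $1$.

Now let $(x_0,t_0)\in Z$. By the Morse lemma with a parameter, there are local coordinates $(z_1,z_2)$, depending smoothly on $t$, in which
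\[
X_t+\ell=\zeta(t)\pm z_1^2\pm z_2^2,\qquad \zeta(t_0)=0,\qquad\zeta'(t_0)=\partial_tX_{t_0}(x_0)\ne0 .
\]
Outside a small neighbourhood of $x_0$, the excursion set moves by an isotopy. Consider what happens as $\zeta$ passes from negative to positive values.
\begin{itemize}
\item At a maximum, one bounded component appears.
\item At a minimum, a hole is filled and the number of components does not change.
\item At a saddle, the excursion set has two local pieces when $\zeta\le0$ and one when $\zeta>0$. The number of components drops by one if the two pieces lie in different components of $\{X_{t_0}>-\ell\}\cup V$, that is, if $\chi=1$. Otherwise it does not change.
\end{itemize}
There is always exactly one unbounded component. So in every case, $M$ changes by $\operatorname{sign}(\zeta'(t_0))\,(\mu-\chi)$ as $t$ increases through $t_0$. Summing over $Z\cup Z_\partial$ proves the lemma.
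\end{proof}

\begin{thebibliography}{99}

\bibitem[Aza\"is and Wschebor(2009)]{AW}
Aza\"is, J.-M. and Wschebor, M. (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.

\bibitem[Beliaev et~al.(2020a)]{BMMa}
Beliaev, D., McAuley, M. and Muirhead, S. (2020a). On the number of excursion sets of planar Gaussian fields. \emph{Probab. Theory Related Fields}, 178. arXiv:1807.10209.

\bibitem[Beliaev et~al.(2020b)]{BMMb}
Beliaev, D., McAuley, M. and Muirhead, S. (2020b). Smoothness and monotonicity of the excursion set density of planar Gaussian fields. \emph{Electron. J. Probab.}, 25. arXiv:1905.09759.

\bibitem[Beliaev et~al.(2022)]{BMMc}
Beliaev, D., McAuley, M. and Muirhead, S. (2022). Fluctuations of the number of excursion sets of planar Gaussian fields. \emph{Probab. Math. Phys.}, 3. arXiv:1908.10708.

\bibitem[Beliaev, Muirhead and Rivera(2020)]{BMR}
Beliaev, D., Muirhead, S. and Rivera, A. (2020). A covariance formula for topological events of smooth Gaussian fields. \emph{Ann. Probab.}, 48.

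\bibitem[Berry(1977)]{Berry}
Berry, M.~V. (1977). Regular and irregular semiclassical wavefunctions. \emph{J. Phys. A}, 10.

\bibitem[Bogomolny and Schmit(2002)]{BS}
Bogomolny, E. and Schmit, C. (2002). Percolation model for nodal domains of chaotic wave functions. \emph{Phys. Rev. Lett.}, 88.

\bibitem[Borell(1975)]{Borell}
Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.}, 30.

\bibitem[Gayet and Welschinger(2016)]{GW}
Gayet, D. and Welschinger, J.-Y. (2016). Betti numbers of random real hypersurfaces and determinants of random symmetric matrices. \emph{J. Eur. Math. Soc.}, 18.

\bibitem[Muirhead et~al.(2023)]{MRV}
Muirhead, S., Rivera, A. and Vanneuville, H. (2023). The phase transition for planar Gaussian percolation models without FKG. With an appendix by L.~K\"ohler-Schindler. \emph{Ann. Probab.}, 51.

\bibitem[Nazarov and Sodin(2009)]{NS09}
Nazarov, F. and Sodin, M. (2009). On the number of nodal domains of random spherical harmonics. \emph{Amer. J. Math.}, 131.

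\bibitem[Nazarov and Sodin(2016)]{NS16}
Nazarov, F. and Sodin, M. (2016). Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.}, 12.

\bibitem[Ohta et~al.(1982)]{OJK}
Ohta, T., Jasnow, D. and Kawasaki, K. (1982). Universal scaling in the motion of random interfaces. \emph{Phys. Rev. Lett.}, 49.

\bibitem[Pranav et~al.(2019)]{Pranav}
Pranav, P., Adler, R.~J., Buchert, T., Edelsbrunner, H., Jones, B.~J.~T., Schwartzman, A., Wagner, H. and van de Weygaert, R. (2019). Unexpected topology of the temperature fluctuations in the cosmic microwave background. \emph{Astron. Astrophys.}, 627.

\bibitem[Siegmund and Worsley(1995)]{SW}
Siegmund, D.~O. and Worsley, K.~J. (1995). Testing for a signal with unknown location and scale in a stationary Gaussian random field. \emph{Ann. Statist.}, 23.

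\bibitem[Sudakov and Tsirelson(1978)]{ST}
Sudakov, V.~N. and Tsirelson, B.~S. (1978). Extremal properties of half-spaces for spherically invariant measures. \emph{J. Soviet Math.}, 9.

\bibitem[Swerling(1962)]{Swerling}
Swerling, P. (1962). Statistical properties of the contours of random surfaces. \emph{IRE Trans. Inform. Theory}, 8.

\bibitem[Watson(1944)]{Watson}
Watson, G.~N. (1944). \emph{A Treatise on the Theory of Bessel Functions}, second edition. Cambridge University Press.

\end{thebibliography}
\end{document}
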